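\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\DeclareMathOperator{\R}{Re}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[An elementary proof of optimal wave-heat decay]{An elementary proof of optimal energy decay for the wave-heat system on a rectangular domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Batty, Paunonen and Seifert showed that classical solutions of the coupled wave-heat system on a rectangle have energy $o(t^{-2/3})$ as $t\to\infty$, and that no better rate is possible. We give a short proof of both statements in the time domain. The decay follows from Green's formula and one multiplier identity, applied to each Fourier mode, and its optimality from one explicit family of approximate eigenvectors. The proof needs no resolvent estimates, no information about the spectrum and no Tauberian theorem.
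\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Divide the rectangle $\Omega=(-1,1)\times(0,1)$ along the segment $\Gamma=\{0\}\times(0,1)$ into the squares $\Omega_-=(-1,0)\times(0,1)$ and $\Omega_+=(0,1)\times(0,1)$. This note concerns the wave-heat system
\begin{equation}\label{eq:PDE}
\left\{\begin{aligned}
u_{tt}&=\Delta u&&\text{in }\Omega_-\times(0,\infty),\\
w_t&=\Delta w&&\text{in }\Omega_+\times(0,\infty),\\
u&=0&&\text{on }(\partial\Omega_-\setminus\Gamma)\times(0,\infty),\\
w&=0&&\text{on }(\partial\Omega_+\setminus\Gamma)\times(0,\infty),\\
u_t&=w,\quad u_x=w_x\quad&&\text{on }\Gamma\times(0,\infty).
\end{aligned}\right.
\end{equation}
The solution for which $(u,u_t,w)$ has initial value $z_0$ has energy
$$E_{z_0}(t)=\frac12\int_{\Omega_-}\big(|\nabla u|^2+|u_t|^2\big)\,\dd(x,y)+\frac12\int_{\Omega_+}|w|^2\,\dd(x,y),\quad t\ge0.$$

Systems of this kind are linear models for the interaction of a fluid with an elastic body. Their decay on general domains is studied in \cite{RZZ05,ZZ07,Duy07,ALT16} and, more recently, in \cite{Hey26}. Roughly speaking, classical solutions decay polynomially if all rays in the wave domain reach the interface, while without this assumption only a logarithmic rate is available in general. In \eqref{eq:PDE} the vertical rays never reach $\Gamma$. Batty, Paunonen and Seifert \cite{BPS19} proved that the rate is nevertheless polynomial, and they determined it exactly. Classical solutions are defined in Section~\ref{sec:sg}.

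\begin{thm}[\cite{BPS19}]\label{thm:int}
Every classical solution of \eqref{eq:PDE} satisfies $E_{z_0}(t)=o(t^{-2/3})$ as $t\to\infty$. This statement becomes false if $t^{-2/3}$ is replaced by any positive function $r$ such that $r(t)=o(t^{-2/3})$ as $t\to\infty$.
\end{thm}

The proof in \cite{BPS19}, which builds on \cite{BPS16}, separates variables and estimates the resolvent of the generator along the imaginary axis, using explicit solution formulas and a lower bound for a determinant. The Borichev--Tomilov theorem \cite{BT10} converts this estimate into a decay rate, and optimality is obtained by locating eigenvalues with Rouch\'e's theorem. We are not aware of another proof in the literature.

We retain the semigroup setting and the separation of variables from \cite{BPS19}, and we replace all the later steps by direct estimates on solutions. Consider a solution in the $k$th Fourier mode whose initial value has graph norm one. Green's formula shows that its energy has fallen to $O(k^{-2})$ by time $k^2$, and a multiplier identity shows that it then decays on the time scale $k^3$. The worst mode at time $t$ is therefore $k\approx t^{1/3}$, which explains the exponent $2/3$. Section~\ref{sec:sg} sets up the semigroup, Section~\ref{sec:est} contains these two estimates and a matching lower bound, and Section~\ref{sec:energy} sums over the modes. Beyond basic facts about Hilbert and Sobolev spaces and semigroups, we use only the Lumer--Phillips theorem and the uniform boundedness principle.

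The individual techniques are well known. Multipliers of Rellich--Morawetz type are a standard tool in boundary stabilisation \cite{Kom94}. For the wave-heat system, the work closest in spirit to ours is that of Mosn\'y, Muha, Schwarzacher and Webster \cite{MMSW}, who construct time-periodic solutions by means of multiplier and Poincar\'e-type estimates in the time domain, without aiming at a sharp loss of derivatives. Polynomial decay on rectangles is deduced from one-dimensional estimates depending on a Fourier parameter in \cite{BH07,NL10}, among other places, and the passage from approximate eigenvectors to slow decay is standard; compare \cite[Proposition~1.3]{BD08}. What we add is the pair of estimates in Theorem~\ref{thm:ub}, which combine without loss, and the explicit vectors used for Theorem~\ref{thm:opt}.

All spaces are complex and $\NN=\{1,2,\dots\}$. Norms and inner products of functions are those of $L^2$, and a subscript $\pm$ indicates integration over $\Omega_\pm$. A dot denotes a time derivative. We write $p\lesssim q$ if $p\le Cq$ for an absolute constant $C$; in particular, $C$ never depends on $k$, $t$ or the solution.

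\section{Well-posedness}\label{sec:sg}

The material in this section is standard (see \cite{ZZ07,BPS19}) and is included for completeness. Let $H^1_\Gamma(\Omega_\pm)$ consist of the functions in $H^1(\Omega_\pm)$ with zero trace on $\partial\Omega_\pm\setminus\Gamma$. The energy space is
$$Z=H^1_\Gamma(\Omega_-)\times L^2(\Omega_-)\times L^2(\Omega_+),\quad \|(u,v,w)\|^2=\|\nabla u\|^2+\|v\|^2+\|w\|^2.$$
Let $A(u,v,w)=(v,\Delta u,\Delta w)$. The domain $D(A)$ consists of those $(u,v,w)\in Z$ for which $(v,\Delta u,\Delta w)\in Z$, $w\in H^1_\Gamma(\Omega_+)$, and the conditions $v=w$ and $u_x=w_x$ hold on $\Gamma$ in the sense of traces. The first condition on $\Gamma$ says that $v$ and $w$ are the restrictions of one function in $H^1_0(\Omega)$. By the definition of the normal trace, the second is Green's formula
\begin{equation}\label{eq:green}
\langle\Delta u,\phi\rangle_-+\langle\nabla u,\nabla\phi\rangle_-+\langle\Delta w,\phi\rangle_++\langle\nabla w,\nabla\phi\rangle_+=0,\quad\phi\in H^1_0(\Omega).
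\end{equation}
We give $D(A)$ the graph norm $\|z\|_A=(\|z\|^2+\|Az\|^2)^{1/2}$.

For $k\in\NN$ we write $\kappa=k\pi$ throughout, and we set
$$e_k(y)=\sqrt2\sin(\kappa y),\qquad (P_k\phi)(x,y)=e_k(y)\int_0^1\phi(x,\eta)e_k(\eta)\,\dd\eta.$$
The projection $P_k$ is symmetric on $L^2(\Omega_\pm)$ and, by an integration by parts in $y$, also for the inner product $\langle\nabla\,\cdot\,,\nabla\,\cdot\,\rangle_\pm$ on $H^1_\Gamma(\Omega_\pm)$. Letting $P_k$ act componentwise, we see that $Z$ is the orthogonal sum of the spaces $Z_k=P_kZ$.

\begin{thm}\label{thm:sg}
The operator $A$ is the generator of a contraction semigroup $(T(t))_{t\ge0}$ on $Z$. Each $P_k$ commutes with $A$ and with the semigroup. If $z_0\in D(A)$ and $T(t)z_0=(u(t),v(t),w(t))$, then
\begin{equation}\label{eq:diss}
2\int_0^t\|\nabla w(\tau)\|^2\,\dd\tau\le\|z_0\|^2,\quad t\ge0.
\end{equation}
\end{thm}

\begin{proof}
For $z=(u,v,w)\in D(A)$, take $\phi$ in \eqref{eq:green} equal to $v$ on $\Omega_-$ and to $w$ on $\Omega_+$. This gives $\R\langle Az,z\rangle=-\|\nabla w\|^2$, so $A$ is dissipative. Given $(f,g,h)\in Z$, the Riesz representation theorem provides a unique $\psi\in H^1_0(\Omega)$ such that
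\begin{equation}\label{eq:riesz}
\langle\psi,\phi\rangle+\langle\nabla\psi,\nabla\phi\rangle=\langle g,\phi\rangle_-+\langle h,\phi\rangle_+-\langle\nabla f,\nabla\phi\rangle_-,\quad\phi\in H^1_0(\Omega).
\end{equation}
Put $v=\psi|_{\Omega_-}$, $w=\psi|_{\Omega_+}$ and $u=v+f$. Test functions supported in $\Omega_\pm$ give $\Delta u=v-g$ and $\Delta w=w-h$, and then \eqref{eq:riesz} becomes \eqref{eq:green}. Thus $(u,v,w)\in D(A)$ and $(I-A)(u,v,w)=(f,g,h)$. By the Lumer--Phillips theorem \cite[Corollary~II.3.20]{EN00}, a dissipative operator $A$ on a Hilbert space for which $I-A$ is surjective is densely defined and generates a $C_0$-semigroup of contractions.

Replacing $\phi$ by $P_k\phi$ in \eqref{eq:riesz} shows that $P_k\psi$ is the solution corresponding to $P_k(f,g,h)$. Hence $P_k$ commutes with $(I-A)^{-1}$, and so with $A$ and $T(t)$. Finally, \eqref{eq:diss} follows by integrating $\frac{\dd}{\dd t}\|T(t)z_0\|^2=-2\|\nabla w(t)\|^2$.
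\end{proof}

The \emph{classical solutions} of \eqref{eq:PDE} are the orbits $z(t)=T(t)z_0$ with $z_0\in D(A)$, and $E_{z_0}(t)=\frac12\|z(t)\|^2$. Such an orbit is continuously differentiable in $Z$ with $\dot z(t)=Az(t)=T(t)Az_0$. In particular, both $\|z(t)\|$ and $\|Az(t)\|$ are non-increasing.

When working in $Z_k$ we identify a function $\phi(x)e_k(y)$ with $\phi$, so that
$$\Delta\phi=\phi''-\kappa^2\phi\qquad\text{and}\qquad\|\nabla\phi\|^2=\|\phi'\|^2+\kappa^2\|\phi\|^2.$$
Then $D(A)\cap Z_k$ is the set of $(u,v,w)\in H^2(-1,0)\times H^1(-1,0)\times H^2(0,1)$ such that
\begin{equation}\label{eq:bc}
u(-1)=v(-1)=w(1)=0,\qquad v(0)=w(0),\qquad u'(0)=w'(0).
\end{equation}

\section{Semigroup estimates}\label{sec:est}

In Section~\ref{sec:ub} we bound the solutions in a single mode from above. In Section~\ref{sec:opt} we exhibit solutions which decay slowly.

\subsection{An upper bound}\label{sec:ub}

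The decay rate rests on the following two estimates.

\begin{thm}\label{thm:ub}
For all $k\in\NN$, $z_0\in D(A)\cap Z_k$ and $t>0$ we have
\begin{align}
\|T(t)z_0\|^2&\lesssim k^{-2}\|Az_0\|^2+t^{-1}\|z_0\|^2,\label{eq:first}\\
t\,\|T(t)z_0\|^2&\lesssim k^3\|z_0\|^2+\|Az_0\|^2.\label{eq:second}
\end{align}
\end{thm}

\begin{proof}
Let $z=(u,v,w)$ be the orbit of $z_0$. By monotonicity,
\begin{equation}\label{eq:mono}
t\,\|T(t)z_0\|^2\le\int_0^t\|z(\tau)\|^2\,\dd\tau,
\end{equation}
and we estimate this integral in two ways.

\medskip
\noindent\emph{Proof of \eqref{eq:first}.} At a fixed time, take for $\phi$ in \eqref{eq:green} the even extension $\phi(x,y)=u(-|x|)e_k(y)$ of $u$. This gives
$$\|\nabla u\|^2\le\big(\|\Delta u\|+\|\Delta w\|\big)\|u\|+\|\nabla w\|\|\nabla u\|.$$
Since $\kappa\|u\|\le\|\nabla u\|$, we obtain $\|\nabla u\|\le2\kappa^{-1}\|Az\|+\|\nabla w\|$. We also have $\kappa\|v\|\le\|\nabla v\|\le\|Az\|$, $\|w\|\le\|\nabla w\|$ and $\|Az\|\le\|Az_0\|$. Therefore
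$$\|z\|^2\lesssim k^{-2}\|Az_0\|^2+\|\nabla w\|^2,$$
and \eqref{eq:first} follows from \eqref{eq:mono} and \eqref{eq:diss}.

\medskip
\noindent\emph{Proof of \eqref{eq:second}.} Let $\eps=\kappa^{-2}$, so that $\eps<1/2$, and define
$$M\phi=2(1+x)\phi'+(1-\eps)\phi,\qquad\Phi(t)=\R\langle v(t),Mu(t)\rangle.$$
As $M$ is bounded from $H^1(-1,0)$ to $L^2(-1,0)$, uniformly in $k$, the function $\Phi$ is continuously differentiable and $|\Phi(t)|\lesssim\|z_0\|^2$. From $\dot u=v$ and $\dot v=u''-\kappa^2u$ we get
$$\dot\Phi=\R\langle v,Mv\rangle-\kappa^2\R\langle u,Mu\rangle+\R\langle u'',Mu\rangle.$$
Integration by parts gives
\begin{equation}\label{eq:parts}
2\R\langle\phi,(1+x)\phi'\rangle=|\phi(0)|^2-\|\phi\|^2,\quad\phi\in H^1(-1,0),
\end{equation}
and also $\langle u'',u\rangle=u'(0)\overline{u(0)}-\|u'\|^2$. Applying \eqref{eq:parts} to $v$, $u$ and $u'$, we find that the three terms in $\dot\Phi$ are
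\begin{align*}
\R\langle v,Mv\rangle&=|v(0)|^2-\eps\|v\|^2,\\
-\kappa^2\R\langle u,Mu\rangle&=-\kappa^2|u(0)|^2+\|u\|^2,\\
\R\langle u'',Mu\rangle&=|u'(0)|^2+(1-\eps)\R\big(u'(0)\overline{u(0)}\big)-(2-\eps)\|u'\|^2.
\end{align*}
The mixed boundary term is at most $|u'(0)|^2+\kappa^2|u(0)|^2$. Adding the identity $\eps\|z\|^2=\eps\|u'\|^2+\|u\|^2+\eps\|v\|^2+\eps\|w\|^2$ and using \eqref{eq:bc}, we arrive at
\begin{equation}\label{eq:mult}
\dot\Phi+\eps\|z\|^2\le|w(0)|^2+2|w'(0)|^2+\eps\|w\|^2+2\big[\|u\|^2-(1-\eps)\|u'\|^2\big].
\end{equation}

The term in square brackets is non-positive, because $|u(x)|^2\le(1+x)\|u'\|^2$ and hence $\|u\|^2\le\frac12\|u'\|^2$. In the same way $|w(0)|\le\|w'\|$. Next, \eqref{eq:parts} with $\phi(x)=w'(-x)$ and the heat equation $w''=\dot w+\kappa^2w$ give
$$|w'(0)|^2\le\|w'\|^2+2\|w'\|\big(\|\dot w\|+\kappa^2\|w\|\big)\le(2+\kappa)\|\nabla w\|^2+\|\dot w\|^2.$$
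So \eqref{eq:mult} implies that
\begin{equation}\label{eq:lyap}
\dot\Phi+\eps\|z\|^2\lesssim\kappa\|\nabla w\|^2+\|\dot w\|^2.
\end{equation}

It remains to integrate. By \eqref{eq:diss} we have $\int_0^t\|w\|^2\,\dd\tau\le\eps\|z_0\|^2$. This inequality extends by density to all initial values in $Z_k$, and for the initial value $Az_0$ it reads $\int_0^t\|\dot w\|^2\,\dd\tau\le\eps\|Az_0\|^2$. Hence \eqref{eq:lyap}, \eqref{eq:diss} and the bound on $\Phi$ yield
$$\eps\int_0^t\|z(\tau)\|^2\,\dd\tau\lesssim\kappa\|z_0\|^2+\eps\|Az_0\|^2.$$
Dividing by $\eps=\kappa^{-2}$ and using \eqref{eq:mono}, we obtain \eqref{eq:second}.
\end{proof}

\subsection{Optimality of the upper bound}\label{sec:opt}

The Dirichlet eigenfunction $\sin(\pi x)e_k(y)$ of $\Omega_-$ describes a wave travelling almost vertically. After a linear correction in $x$ it gives a solution of \eqref{eq:PDE} which keeps a fixed share of its energy for a time of order $k^3$.

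\begin{thm}\label{thm:opt}
For all sufficiently large $t$ we have $\|T(t)\|_{D(A)\to Z}\gtrsim t^{-1/3}$.
\end{thm}

\begin{proof}
Integrating the derivative of $\tau\mapsto e^{-is\tau}T(\tau)z$ over $(0,t)$ shows that
\begin{equation}\label{eq:duh}
\|z\|\le\|T(t)z\|+t\,\|Az-isz\|,\quad z\in D(A),\ s\in\RR,\ t\ge0.
\end{equation}
Given $k\in\NN$, let $s=(\kappa^2+\pi^2)^{1/2}$ and $q=(\kappa^2+is)^{1/2}$, where $\R q>0$. Define $z=(u,v,w)\in Z_k$ by
$$u(x)=a\sin(\pi x)+1+x,\qquad v=isu,\qquad w(x)=is\,\frac{\sinh(q(1-x))}{\sinh q},$$
where $a$ is determined by $\pi a+1=-isq\coth q$. Then \eqref{eq:bc} holds, so $z\in D(A)$. Since $u''-\kappa^2u=-s^2u+\pi^2(1+x)$ and $w''-\kappa^2w=isw$, we have
$$Az-isz=\big(0,\pi^2(1+x),0\big),\qquad\|Az-isz\|=\pi^2/\sqrt3<6.$$
As $k\to\infty$ we have $s\sim k\pi$, $q\sim k\pi$ and $\coth q\to1$. Hence $|a|\sim\pi k^2$ and $\|v\|\sim\pi^2k^3/\sqrt2$. For large $k$ it follows that $\|z\|\ge k^3$ and $\|z\|_A\lesssim k\|z\|$.

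Now let $t$ be large and choose $k=\lceil(12t)^{1/3}\rceil$. Then $6t\le\frac12\|z\|$, so \eqref{eq:duh} gives
\[\|T(t)z\|\ge\tfrac12\|z\|\gtrsim k^{-1}\|z\|_A\gtrsim t^{-1/3}\|z\|_A.\qedhere\]
\end{proof}

\section{Energy decay}\label{sec:energy}

Theorem~\ref{thm:int} is contained in the following statement.

\begin{thm}\label{thm:energy}
If $z_0\in D(A)$, then $E_{z_0}(t)\lesssim t^{-2/3}\|z_0\|_A^2$ for $t\ge2$, and $E_{z_0}(t)=o(t^{-2/3})$ as $t\to\infty$. On the other hand, for every positive function $r$ with $r(t)=o(t^{-2/3})$ as $t\to\infty$ there exists $z_0\in D(A)$ such that
$$\limsup_{t\to\infty}\frac{E_{z_0}(t)}{r(t)}=\infty.$$
\end{thm}

\begin{proof}
Let $t\ge1$, and suppose first that $z_0\in D(A)\cap Z_k$ with $\|z_0\|_A=1$. If $k^3\ge t$, then \eqref{eq:first} gives $\|T(2t)z_0\|^2\lesssim t^{-2/3}$. If $k^3<t$, then \eqref{eq:first} gives $\|T(t)z_0\|^2\lesssim k^{-2}$, and applying \eqref{eq:second} with the initial value $T(t)z_0$ we get
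$$t\,\|T(2t)z_0\|^2\lesssim k^3\|T(t)z_0\|^2+\|Az_0\|^2\lesssim k.$$
In both cases $t^{2/3}\|T(2t)z_0\|^2\lesssim\min\{1,kt^{-1/3}\}$.

For general $z_0\in D(A)$, orthogonality and Theorem~\ref{thm:sg} now give
$$t^{2/3}\|T(2t)z_0\|^2\lesssim\sum_{k=1}^\infty\min\{1,kt^{-1/3}\}\,\|P_kz_0\|_A^2.$$
Since $\sum_k\|P_kz_0\|_A^2=\|z_0\|_A^2$, the right-hand side is at most $\|z_0\|_A^2$, and it tends to zero as $t\to\infty$ by dominated convergence. This proves the first two claims.

If $r$ is as in the statement, then by Theorem~\ref{thm:opt} the norms of the operators $r(n)^{-1/2}T(n)\colon D(A)\to Z$, $n\in\NN$, tend to infinity. The uniform boundedness principle provides $z_0\in D(A)$ for which the sequence $E_{z_0}(n)/r(n)$ is unbounded.
\end{proof}

We close by noting that the resolvent bound on which the proof in \cite{BPS19} is based can in turn be read off from the decay rate.

\begin{rem}
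Let $s\in\RR$ and $z\in D(A)$. By Theorem~\ref{thm:energy} there is an absolute constant $C\ge1$ such that
$$\|T(t)z\|\le Ct^{-1/3}\big((1+|s|)\|z\|+\|Az-isz\|\big),\quad t\ge2.$$
Taking $t=8C^3(1+|s|)^3$ in \eqref{eq:duh} gives $\|z\|\lesssim(1+|s|)^3\|Az-isz\|$. A spectral point of $A$ on the imaginary axis would lie on the boundary of the spectrum, and would therefore be an approximate eigenvalue. So there are no such points, and $\|(is-A)^{-1}\|\lesssim(1+|s|)^3$, as in \cite[Theorem~3.1]{BPS19}. The vectors in the proof of Theorem~\ref{thm:opt} show that this order of growth is attained along the sequence $s=\pi(k^2+1)^{1/2}$. Our argument does not locate the eigenvalues of $A$; for these see \cite{BPS19}.
\end{rem}

\end{document}
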